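\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\res}[1]{\langle #1\rangle}

\title{The Communication Price of Privacy in\\ Federated Heavy Hitter Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tradeoff between privacy, communication and accuracy for heavy hitter recovery under multi-round secure aggregation, a problem left open by Gasc\'on, Kairouz, Sun and Suresh. Suppose that there are $R$ rounds of $n$ users, each holding $m$ items from a domain of size $d$, and that the server's entire view must be $\eps$-differentially private, with $1/n\le\eps\le1$. Up to logarithmic factors, the items of count at least $\tau$ can be found if and only if $\tau\gtrsim m\sqrt R/\eps$, and the optimal number of bits per user is then
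\[
\frac{mn\log d}{\tau}\Big(1+\frac{mR}{\eps\tau}\Big).
\]
The first factor is the cost without privacy. Once the second factor exceeds $\log^3 n$, and $\tau\le mn$, our bounds match up to a universal constant. The protocol is non-interactive, satisfies pure privacy, and runs in time polylogarithmic in $d$. The lower bound allows approximate privacy, arbitrary interaction, and a trusted non-linear aggregator in every round. For frequency estimation, the error is known to be set by the stricter of the privacy and communication constraints. Our result shows that this fails for heavy hitters, where privacy can raise the communication from polylogarithmic to polynomial in the number of users.
\end{abstract}

\section{Motivation}\label{sec:motivation}

A basic task in federated analytics is to find the strings that are popular among many devices without collecting any device's data. The standard tool is secure summation \citep{bonawitz}. Devices are contacted in batches, one batch per round, and the server learns only the sum of the vectors sent in each batch. An exact sum can still expose a string that only one person holds. The devices therefore also add noise, so that everything the server sees is differentially private \citep{dmns}.

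\paragraph{Heavy hitters without privacy.} \citet{gascon} studied the communication cost of this architecture without noise. With $R$ rounds, $n$ users per round and $m$ items per user, they showed that finding the items of count at least $\tau$ takes $\tilde\Theta(mn/\tau)$ bits per user. Estimating all counts to within $\tau\ge\sqrt R$ takes $\tilde\Theta(mn\sqrt R/\tau)$ bits. Thus heavy hitters are cheaper than histograms by a factor of $\sqrt R$. Their protocol obtains this saving by revealing a small sample of the items to the server, so it is not differentially private. The first open problem in their conclusion asks for optimal protocols with distributed differential privacy.

\paragraph{Does privacy cost bits?} Earlier results suggest that it should not. For mean and frequency estimation in the local model, the optimal error is determined by whichever of the privacy and communication constraints is stricter \citep{trilemma}. The same holds for frequency estimation when each party has many records \citep{huang}. In these problems, an accuracy that is achievable privately at all is achievable at essentially the non-private communication cost. For multi-round heavy hitters, however, the best private bound we know of goes through a histogram and pays the factor $\sqrt R$. It was not known whether any part of this factor is necessary.

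\paragraph{Our contributions.} We show that privacy multiplies the communication cost of heavy hitter recovery by
\[
1+\frac{mR}{\eps\tau}.
\]
Up to logarithms, this factor falls from $\sqrt R$ at the smallest feasible threshold to $1$ at $\tau=mR/\eps$. In between, neither the non-private lower bound nor the histogram upper bound is tight. We give an efficient protocol with this cost and a matching lower bound for a much larger class of protocols. Where privacy dominates the cost, the two bounds agree up to a constant, including their dependence on $d$. We also allow a separate bound $\Delta\le m$ on the number of copies of one item that a user may contribute. This covers the common case in which users report sets of distinct items.

\paragraph{Organization.} Section~\ref{sec:prelim} describes the model, and Section~\ref{sec:results} explains the results and the ideas behind them. Section~\ref{sec:main} states the two theorems and gives the protocol. Section~\ref{sec:lower} presents the hard instance and the two inequalities that yield the lower bound. Complete proofs are in the appendices.

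\section{Problem setup and preliminaries}\label{sec:prelim}

We use the model of \citet{gascon}. There are $N=nR$ users, split into disjoint rounds $B_1,\dots,B_R$ of $n\ge2$ users each. User $i$ has a histogram $h_i:\cX\to\mathbb Z_{\ge0}$ on a domain of size $d\ge Nm$, with
\[
\|h_i\|_1\le m,\qquad \|h_i\|_\infty\le\Delta .
\]
Here $1\le\Delta\le m$ are integers, and $\Delta=m$ is the original model. Let $h=\sum_i h_i$. Logarithms are natural unless a base is shown. The symbols $O,\Omega,\Theta$ hide universal constants. The symbols $\tilde O,\tilde\Theta$ also hide factors and additive terms that are polylogarithmic in $d/\beta$, where $\beta$ is the failure probability.

\paragraph{$\tau$-heavy hitters.} On every dataset, with probability at least $1-\beta$, the server must output a set that contains every $x$ with $h(x)\ge\tau$ and no $x$ with $h(x)\le\tau/10$.

\paragraph{Linear sketching (LinSketch).} Each user $i\in B_r$ computes an element $Y_i$ of a finite ring from $h_i$, public randomness $U$, and independent private coins. The server receives $Y^{(r)}=\sum_{i\in B_r}Y_i$. Its output is a function of the transcript $\Pi=(U,Y)$, where $Y=(Y^{(1)},\dots,Y^{(R)})$. Any coins of the server are included in $U$. The protocol costs $\ell$ bits per user if each ring has at most $2^\ell$ elements. It is \emph{interactive} if messages may depend on the sums from earlier rounds.

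\paragraph{Distributed differential privacy.} A protocol is $(\eps,\delta)$-DP if
\[
\Pr(\Pi\in E\mid \mathcal D)\le e^\eps\Pr(\Pi\in E\mid \mathcal D')+\delta
\]
for every event $E$ and all datasets $\mathcal D,\mathcal D'$ that differ in the histogram of one user. We write $\eps$-DP when $\delta=0$. The guarantee covers all of a user's items and places no trust in the server.

\subsection{Connection to other constrained settings}

Our lower bound holds in a stronger model. Give each round a trusted party that sees the raw data $\mathcal D_r$ of that round. Let these $R$ parties exchange at most $R\ell$ bits in total on a public blackboard, speaking as often as they like. The contents $Y$ of the board have two properties:
\begin{enumerate}
\item[(B1)] for each value of $U$, the variable $Y$ takes at most $2^{R\ell}$ values;
\item[(B2)] $\Pr(Y=y\mid U,\mathcal D)=\prod_{r=1}^R\phi_r(U,y,\mathcal D_r)$ for some nonnegative functions $\phi_r$.
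\end{enumerate}
We call any protocol with these properties a \emph{blackboard protocol of cost $\ell$}. Every interactive LinSketch protocol of cost $\ell$ is one, by the chain rule over rounds. Requiring $(U,Y)$ to be private gives the multiparty model studied by \citet{huang}, so our results also apply to that model.

Privacy is information-theoretic throughout. Property (B2) excludes secrets shared between rounds, which would allow several rounds to be merged into a single secure sum.

\section{Results and technique}\label{sec:results}

Table~\ref{tab:results} compares our bounds with earlier ones. In this section $\beta$ is a constant, $1/n\le\eps\le1$, and $d\ge(Nm)^2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|l|c|l|}
\hline
Setting & Bits per user & Reference\\ \hline
No privacy & $\tilde\Theta\big(\frac{mn}{\tau}\big)$ & \citet{gascon}\\ \hline
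$\eps$-DP, through a histogram & $\tilde O\big(\frac{mn}{\tau}\sqrt R\big)$ & from \citet{huang}\\ \hline
$\eps$-DP & $\tilde\Theta\big(\frac{mn}{\tau}\big(1+\frac{mR}{\eps\tau}\big)\big)$ & Theorems~\ref{thm:upper} and~\ref{thm:lower}\\ \hline
$\eps$-DP, $\tau\le\min\{mn,\frac{mR}{\eps\log^3n}\}$ & $\Theta\big(\frac{m^2nR\log d}{\eps\tau^2}\big)$ & Theorems~\ref{thm:upper} and~\ref{thm:lower}\\ \hline
\end{tabular}
\caption{The cost of $\tau$-heavy hitters for $\Delta=m$. The private rows require $\tau$ to exceed $m\sqrt R/\eps$ by a polylogarithmic factor. For the last two rows the exact condition is \eqref{eq:tau}.}
\label{tab:results}
\end{table}

\paragraph{The two constraints compound.} For $\Delta=m$, the smallest threshold that an $\eps$-DP protocol can reach with $\ell$ bits per user is, up to logarithmic factors,
\[
\frac{mn}{\ell}+\frac{m\sqrt R}{\eps}+m\sqrt{\frac{nR}{\eps\ell}},
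\]
provided that $\ell$ is at least polylogarithmic. Communication alone forces the first term, and privacy alone forces the second. The third appears only when both are constrained, and it can be polynomially larger. For $m=\eps=1$ and $\ell=n/\sqrt R$, the first two terms equal $R^{1/2}$ and the third equals $R^{3/4}$.

\paragraph{Optimal accuracy costs $\Theta(\eps n)$ bits.} Suppose that $R\ge(m/\Delta)\log d\,\log^6n$ and $\eps n\ge\log d\,\log^3 n$. Then the smallest feasible threshold is $\Theta(\sqrt{m\Delta R\log d}/\eps)$. Reaching it within a sufficiently large constant factor costs $\Theta(\eps n)$ bits per user, with no logarithmic factor. For $\Delta=m$, this is the cost of an approximate histogram up to logarithms, so the $\sqrt R$ advantage of heavy hitters disappears.

\paragraph{An exponential separation.} Take $m=\eps=1$, $R=n^2$, $d=N^2$ and $\tau=Cn\sqrt{\log d}$ for a large constant $C$. Without privacy, $\operatorname{polylog}(N)$ bits per user suffice. With privacy the problem is still solvable, and it takes $\Theta(N^{1/3})$ bits.

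\paragraph{The impact of $\Delta$.} In general the price of privacy is $1+\Delta R/(\eps\tau)$. When users hold sets of distinct items, this factor does not depend on $m$, although the whole set is protected.

\subsection{Our technique: domain sampling and posterior variance}

For this informal overview let $m=\eps=1$.

\paragraph{Upper bound.} Sampling users reduces the count of a heavy item, but the item still receives noise in all $R$ rounds. We instead sample the \emph{domain}. If each round measures a public random $p$-fraction of the domain, an item collects signal $p\tau$ and noise $\sqrt{pR}$. So $p\approx R\log d/\tau^2$ suffices, and each round needs about $pn$ counters. This fails for an item whose occurrences lie in only a few rounds. We therefore cut each per-round count into dyadic slices and measure the higher slices at higher rates with coarser sketches. The lowest slice needs only a constant number of rows and constant-size counters. The leading terms in the costs of the slices form a convergent series, which is why no logarithm is lost.

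\paragraph{Lower bound.} We plant $k\approx nR/\tau$ heavy items with unknown names. Each round holds a random $\alpha\approx\tau/R$ fraction of them. Let $\pi$ be the posterior probability that a given round holds a given planted item. We show that recovering the name of an item requires $\sum_r\E(\pi-\alpha)^2=\Omega(\log d)$. A non-private round can move $\pi$ from $\alpha$ to $1$ by announcing the item. A private round keeps $\pi=O(\alpha)$, and in that range moving $\pi$ costs about $(\pi-\alpha)^2/\alpha$ bits. Each bit therefore supplies only $O(\alpha)$ of the required variance, and $\Omega(k\log d/\alpha)$ bits are needed in total.

\subsection{Related work}

The closest private result is that of \citet{huang}. Each of their parties sends an independent noisy Count-sketch \citep{charikar}, and the server adds up estimates whose errors are symmetric. Scaling the noise by $m$ and distributing it among the users gives the second row of Table~\ref{tab:results}. We reuse their idea of summing symmetric errors. \citet{chen} study private frequency estimation under a single secure sum, and \citet{wu} give private multi-round Count-sketches with instance-dependent error. These works concern frequency estimation, and none proves a communication lower bound that exceeds the non-private one.

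Local-model heavy hitters are well understood \citep{bs,bnst,bns}, and \citet{zhou} obtain the $\sqrt m$ dependence of the error for users with sparse vectors. Sample-and-threshold methods \citep{zhu,cb} communicate little, but need a trusted party to apply the threshold. \citet{dinur} and \citet{epasto} separate private from non-private \emph{space} complexity for other problems, the former under cryptographic assumptions.

Several ingredients of our protocol are known. They include domain sampling at geometric rates \citep{iw}, coordinate sampling as a way to save both bits and privacy \citep{compression}, amplification by subsampling \citep{klnrs}, distributed discrete Laplace noise \citep{gx,balle}, and prefix search \citep{bnst,wang}. The lower bound uses the product structure of transcripts \citep{bjks}. It is related to data processing inequalities for communication \citep{zhang,braverman} and for privacy \citep{djw,dr}. Those inequalities treat one constraint at a time. Ours uses privacy to limit the value of each communicated bit.

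\section{Private heavy hitters under linear aggregation}\label{sec:main}

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ with the following property. Let $0<\eps\le1$, $0<\beta\le1/5$, $L=\log(d/\beta)$, and
\begin{equation}\label{eq:tau}
\tau\ge\frac C\eps\Big(\sqrt{m\Delta RL}+mL\log^2n\Big).
\end{equation}
Then a non-interactive $\eps$-DP LinSketch protocol solves $\tau$-heavy hitters with failure probability at most $\beta$ and
\[
O\Big(\frac{mn\Delta RL}{\eps\tau^2}+\Big(1+\frac{mn}{\tau}\Big)L\log^3n\Big)
\]
bits per user. Encoding and decoding take time $\operatorname{poly}(N,m,\log d,1/\beta)$, counting a draw from a uniform or negative binomial distribution as one step.
\end{theorem}

The second theorem shows that neither interaction, non-linear aggregation, nor approximate privacy improves the leading term.

\begin{theorem}\label{thm:lower}
There are universal constants $c_0,d_0>0$ with the following property. Let $1/n\le\eps\le1$, $d\ge\max\{(Nm)^2,d_0\}$, $\Delta/\eps\le\tau\le\Delta N$ and $0\le\delta\le c_0\Delta/\tau$. If an $(\eps,\delta)$-DP blackboard protocol of cost $\ell$ solves $\tau$-heavy hitters with failure probability at most $1/5$, then
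\[
\ell\ge c_0\,\frac{mn\log d}{\tau}\Big(1+\frac{\Delta R}{\eps\tau}\Big)
\qquad\text{and}\qquad
\tau\ge\frac{c_0}{\eps}\min\Big\{\sqrt{m\Delta R\log d},\ \Delta R\Big\}.
\]
If $\delta=0$, then also $\tau\ge c_0\big(\sqrt{m\Delta R\log d}+m\log d\big)/\eps$.
\end{theorem}

\begin{remark}
No count exceeds $\Delta N$, so larger thresholds are trivial. The proof uses only that the output contains all items of count at least $\tau$ and no item of count zero. Hence the bounds for $\tau=\Delta/\eps$ also apply to protocols for smaller thresholds. The condition on $\delta$ is necessary up to a logarithm. Letting each user take part with probability $\delta=\Theta(\Delta\log d/\tau)$ is $(0,\delta)$-DP, and such a sample already identifies the heavy hitters.
\end{remark}

We now describe the protocol. Its main component is a private frequency oracle for sets, whose error may grow with the count.

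\begin{lemma}\label{lem:oracle}
There is a universal constant $C_1$ with the following property. Let $\mu\ge1$ and $\nu\ge2$ be integers, let $\lambda\ge1$, and let
\begin{equation}\label{eq:T}
T\ge C_1\big(\sqrt{\mu R\lambda}+\mu\lambda\log^2\nu\big).
\end{equation}
Suppose that user $i$ holds a set $A_i$ of at most $\mu$ keys from a finite set $\cY$, and let $c(y)=|\{i:y\in A_i\}|$. There is a non-interactive $1$-DP LinSketch protocol of cost
\[
O\Big(\nu\Big(\frac{\mu R\lambda}{T^2}+\frac{\mu\lambda\log^3\nu}{T}\Big)+\log^4\nu\Big)
\]
that yields estimates $\hat c(y)$ with this guarantee. If at most $\nu$ users in each round have a nonempty set, then for each fixed $y\in\cY$,
\[
\Pr\Big(|\hat c(y)-c(y)|>\frac{c(y)+T}{10}\Big)\le2e^{-\lambda}.
\]
A message or an estimate can be computed in time $\operatorname{poly}(\mu,\nu,R,\log|\cY|)$.
\end{lemma}

\paragraph{Scales and slices.} Fix $\kappa=2^{11}$. For $j\ge0$ put $a_j=2^ja$ and $b_j=\lceil16\log a_j\rceil$. Here $a$ is a fixed power of two, large enough that
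\begin{equation}\label{eq:a}
8\kappa\sum_{j\ge0}b_j/a_j\le1/4 .
\end{equation}
Let $J\ge0$ be the least integer with $a_J\ge\nu$. Write $\clip(v,t)$ for the point of $[-t,t]$ nearest to $v$, and define
\[
\psi_0(v)=\clip(v,a_0),\qquad \psi_j(v)=\clip(v,a_j)-\clip(v,a_{j-1})\quad(1\le j\le J).
\]
Each $\psi_j$ is odd, nondecreasing, $1$-Lipschitz, and at most $a_j$ in absolute value. On $[-a_j/2,a_j/2]$ it is linear: the identity for $j=0$, and zero for $j\ge1$. Moreover $\sum_{j=0}^J\psi_j(v)=v$ for $0\le v\le\nu$.

\paragraph{Measuring one slice.} Let $\lceil x\rceil_2$ be the least number $2^z\ge x$ with $z\in\mathbb Z$. For $0\le j\le J$ set
\begin{gather*}
p_j=\Big\lceil10^4\Big(\frac{a^2R\lambda}{T^2}+\frac{a_j\lambda}{T}\Big)\Big\rceil_2,\qquad q_j=\min\{p_j,1\},\qquad \eta_j=\frac{a_j}{\kappa},\\
w_j=\Big\lceil100\Big(\frac{q_j\mu\nu}{\eta_j}+\log a_j\Big)\Big\rceil_2,\qquad Q_j=4\kappa a_j+1 .
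\end{gather*}
A \emph{probe} at scale $j$ is a noisy Count-sketch, modulo $Q_j$, of a random part of the domain. It is given in Algorithm~\ref{alg:probe}, where $\res v$ denotes the representative of $v$ modulo $Q_j$ in $[-2\kappa a_j,2\kappa a_j]$. The last step replaces the usual median, which wraparound would bias.

The discrete Laplace law of scale $\sigma$ gives mass proportional to $e^{-|z|/\sigma}$ to each $z\in\mathbb Z$. It is the law of the difference of two independent geometric variables. A geometric variable is a sum of $n$ independent negative binomial variables of shape $1/n$. So the users of a round can draw independent \emph{noise shares} whose sum is exactly discrete Laplace.

\begin{algorithm}[ht]
\caption{A probe at scale $j$ in round $r$.}\label{alg:probe}
\begin{algorithmic}[1]
\STATE Publicly draw a window $W\subseteq\cY$ that contains each key independently with probability $q_j$. For each $t\in[b_j]$, draw random functions $g_t:\cY\to[w_j]$ and $s_t:\cY\to\{\pm1\}$.
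\STATE User $i\in B_r$ sets $A_i'=A_i\cap W$ if $|A_i\cap W|\le1+\kappa q_j\mu$, and $A_i'=\emptyset$ otherwise.
\STATE For each $t\in[b_j]$ and $k\in[w_j]$, the user draws a fresh noise share $\xi_i(t,k)$ for scale $\eta_j/4$ and sends
\[
Y_i(t,k)=\xi_i(t,k)+\sum_{y\in A_i'}s_t(y)\ind{g_t(y)=k}\pmod{Q_j}.
\]
\STATE To read a key $y\in W$, the server computes $v_t=s_t(y)\sum_{i\in B_r}Y_i(t,g_t(y))$ for each $t\in[b_j]$.
\STATE Let $t^*$ be the first $t$ such that $|\res{v_t-v_{t'}}|\le4\eta_j$ for more than half of the indices $t'\in[b_j]$. If there is none, let $t^*=1$. The \emph{reading} is $\hat v(y)=\res{v_{t^*}}$.
\end{algorithmic}
\end{algorithm}

In the oracle of Lemma~\ref{lem:oracle}, every round runs $p_j/q_j$ independent probes at each scale $j$. The estimate is
\begin{equation}\label{eq:est}
\hat c(y)=\sum_{r=1}^R\ \sum_{j=0}^J\ \sum_{\substack{\text{probes at scale }j\\ \text{in round }r}}\frac{\ind{y\in W}\,\psi_j(\hat v(y))}{p_j}.
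\end{equation}

\paragraph{From the oracle to heavy hitters.} Algorithm~\ref{alg:hh} samples the data to reduce to $\eps=\Delta=1$, and then searches a prefix tree. A tree of depth $M$ multiplies the set size $\mu$ by $M$. It also reduces the number of queries, so that confidence $\lambda=O(L/M)$ suffices. The cost and the condition in Lemma~\ref{lem:oracle} depend on $\mu$ and $\lambda$ only through their product, so efficient decoding costs only a constant factor.

\begin{algorithm}[ht]
\caption{Private heavy hitters with LinSketch.}\label{alg:hh}
\begin{algorithmic}[1]
\STATE Set $\rho=\lceil\log_2(N\lceil\log_2d\rceil/\beta)\rceil$ and $M=\lceil(\log_2d)/\rho\rceil$. Encode each item as $M$ blocks of $\rho$ bits. Let $\cY$ be the set of strings of $1$ to $M$ blocks.
\STATE Set $T=\frac{\eps\tau}{2\Delta}$, $\mu=M\lceil m/\Delta\rceil$, $\lambda=\log(8MN2^\rho/\beta)$, and $\nu=\min\{n,\lceil\eps n+\log(4R/\beta)\rceil\}$.
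\STATE Each user privately becomes \emph{active} with probability $\eps/2$. An inactive user sets $A_i=\emptyset$.
\STATE An active user lays half-open intervals of lengths $h_i(x)/\Delta$ end to end and draws a private uniform $\omega\in[0,1)$. It samples each $x$ whose interval meets $\omega+\mathbb Z$. The set $A_i$ consists of all prefixes in $\cY$ of the sampled items.
\STATE All users, active or not, run the oracle of Lemma~\ref{lem:oracle} on the sets $A_i$.
\STATE The server lets $H_0$ contain only the empty string.
\FOR{$k=1,\dots,M$}
\STATE Let $H_k$ be the set of one-block extensions $y$ of strings in $H_{k-1}$ with $\hat c(y)\ge T/2$. If $|H_k|>N$, return $\emptyset$.
\ENDFOR
\STATE \textbf{Return} $H_M$.
\end{algorithmic}
\end{algorithm}

Theorem~\ref{thm:upper} is proved in Appendix~\ref{app:upper}, and Lemma~\ref{lem:oracle} in Appendix~\ref{app:oracle}.

\section{Lower bound for private heavy hitters}\label{sec:lower}

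Fix a protocol as in Theorem~\ref{thm:lower}, and put
\[
g=\lfloor1/\eps\rfloor,\quad G=\lfloor n/g\rfloor,\quad u=\lfloor m/\Delta\rfloor,\quad S=uG,\quad K=\Big\lfloor\frac{g\Delta R}{80\tau}\Big\rfloor,\quad D=\lfloor\sqrt d\rfloor .
\]
If $K<12$, then $\Delta R/(\eps\tau)=O(1)$ and a counting argument suffices. In this section assume $K\ge12$, and let $\alpha=1/K$.

\paragraph{The hard instance.} Since $SK\le mN\le\sqrt d$, we may identify $[S]\times[K]\times[D]$ with a subset of $\cX$. Draw names $\theta_{s,b}\in[D]$ and indices $X_{r,s}\in[K]$ uniformly and independently, for $s\in[S]$, $b\in[K]$ and $r\in[R]$. In each round, form $G$ groups of $g$ users and leave the other users empty. Divide the $S$ \emph{slots} $s\in[S]$ among the groups, $u$ to each. For every slot $s$ of a group in round $r$, each member of the group holds $\Delta$ copies of
\[
\big(s,\ X_{r,s},\ \theta_{s,X_{r,s}}\big).
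\]
Only the $SK$ planted items $(s,b,\theta_{s,b})$ can have positive count, and each is likely to be heavy. We follow the beliefs of an observer who sees the transcript and also knows all the names:
\[
\pi_{r,s,b}=\Pr(X_{r,s}=b\mid\Pi,\theta).
\]

The first lemma says that these beliefs must move substantially from their prior value $\alpha$.

\begin{lemma}\label{lem:need}
For every $s\in[S]$ and $b\in[K]$,
\[
\sum_{r=1}^R\E(\pi_{r,s,b}-\alpha)^2\ge\frac{\log D}{8}.
\]
\end{lemma}

The second lemma limits their movement. The factor $\alpha$ comes from privacy, and it multiplies the number of bits.

\begin{lemma}\label{lem:supply}
We have
\[
\sum_{r,s,b}\E(\pi_{r,s,b}-\alpha)^2\le12\,\alpha R\min\{\ell,G\}+\frac{SK}{20}.
\]
\end{lemma}

Comparing the two lemmas through $\ell$ gives the communication bound. Comparing them through $G$ gives the bound on $\tau$. The details are in Appendix~\ref{app:lower}.

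\section{Conclusion}

Distributed differential privacy multiplies the communication needed for multi-round heavy hitter recovery by $1+\Delta R/(\eps\tau)$. Non-interactive secure summation attains this bound up to logarithmic factors, and up to a constant where privacy dominates the cost.

Some questions remain. Our bounds differ by up to $\log^3n$ when the non-private term dominates, and by an additive polylogarithmic term when $\tau>mn$. We have not determined the optimal cost for large $\eps$. For $\delta>0$ and $R<(m/\Delta)\log d$, thresholds below \eqref{eq:tau} may be feasible, and our protocol does not cover them.

\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We analyze Algorithm~\ref{alg:hh}, assuming Lemma~\ref{lem:oracle}. The tail bounds (T1)--(T4) are listed in Appendix~\ref{app:tails}.

\paragraph{Parameters and cost.} The intervals in Line~4 have length at most $1$ and total length at most $m/\Delta$. So an active user samples $x$ with probability exactly $h_i(x)/\Delta$, and samples at most $\lceil m/\Delta\rceil$ items. Hence $|A_i|\le\mu$.

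Since $MN/\beta\le2^\rho$, we have $\lambda=O(\rho)$. Therefore $M\lambda=O(\log d+\rho)=O(L)$, and
\[
\mu\lambda=O(mL/\Delta).
\]
As $T=\eps\tau/(2\Delta)$ and $2\le\nu\le n$, condition \eqref{eq:tau} implies \eqref{eq:T} when $C$ is large enough.

Now substitute $\nu\le\eps n+O(L)$ in the cost from Lemma~\ref{lem:oracle}. The term $\eps n$ contributes
\[
\eps n\Big(\frac{\mu R\lambda}{T^2}+\frac{\mu\lambda\log^3\nu}{T}\Big)=O\Big(\frac{mn\Delta RL}{\eps\tau^2}+\frac{mnL\log^3n}{\tau}\Big).
\]
By \eqref{eq:T}, the expression in parentheses on the left is $O(\log n)$. The remaining cost is thus $O(L\log n+\log^4n)=O(L\log^3n)$. The server makes at most $MN2^\rho$ queries, and $2^\rho=O(N\log d/\beta)$. This gives the running time.

\paragraph{Privacy.} Fix a user and condition on the sets of all other users. Let $P_0$ be the law of the transcript when this user is inactive. Let $P$ and $P'$ be its laws when the user is active with two different histograms. The oracle is $1$-DP on all inputs, so any two of these three laws are within a factor $e$ on every event. Put $q=\eps/2$. On every event,
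\[
P-P'\le(e-1)\min\{P_0,P'\}\le(e-1)\big((1-q)P_0+qP'\big).
\]
It follows that
\[
(1-q)P_0+qP\le\big(1+q(e-1)\big)\big((1-q)P_0+qP'\big).
\]
Since $1+q(e-1)\le e^\eps$, averaging over the other users' sets proves $\eps$-DP.

\paragraph{Accuracy.} By (T1) and a union bound, with probability at least $1-\beta/4$ no round has more than $\nu$ active users.

For an item $x$, the count $c(x)$ is a sum of independent Bernoulli variables and has mean $Th(x)/\tau$. By (T2), except with probability $de^{-T/200}$, every $x$ satisfies
\begin{equation}\label{eq:sample}
h(x)\ge\tau\ \Rightarrow\ c(x)\ge0.9T,\qquad\qquad h(x)\le\tau/10\ \Rightarrow\ c(x)\le T/5 .
\end{equation}
By \eqref{eq:tau}, this failure probability is at most $\beta/4$. Fix sets $A_i$ for which both events hold.

Call a key $y$ \emph{frequent} if $c(y)>T/5$. There are at most $5N\lceil m/\Delta\rceil/T\le N$ frequent keys of each length. Let $\mathcal C$ be the set of keys that extend the empty string or a frequent key by one block. Then $|\mathcal C|\le MN2^\rho$, and $\mathcal C$ does not depend on the randomness of the oracle. By Lemma~\ref{lem:oracle} and the choice of $\lambda$, with probability at least $1-\beta/4$,
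\[
|\hat c(y)-c(y)|\le(c(y)+T)/10\qquad\text{for all }y\in\mathcal C .
\]

On this event, a key of $\mathcal C$ that is not frequent has $\hat c(y)\le0.32T$. A key of $\mathcal C$ with $c(y)\ge0.9T$ has $\hat c(y)\ge0.71T$. By induction on $k$, the server queries only keys in $\mathcal C$, each $H_k$ with $k\ge1$ contains only frequent keys, and the search does not abort. By \eqref{eq:sample}, the output contains no item with $h(x)\le\tau/10$. If $h(x)\ge\tau$, every prefix $y$ of $x$ has $c(y)\ge c(x)\ge0.9T$. All these prefixes survive, so $x\in H_M$. The total failure probability is at most $3\beta/4$. \qed

\section{Proof of Lemma~\ref{lem:oracle}}\label{app:oracle}

Recall that $a$ and $\kappa$ are universal constants. We have $b_j=O(j+1)$, $2^J\le\nu$, and
\begin{equation}\label{eq:p}
p_j=O\big(R\lambda/T^2+2^j\lambda/T\big).
\end{equation}

\subsection{Privacy}

Fix the public randomness. Before noise and modular reduction, one user's contribution to a probe at scale $j$ has $\ell_1$ norm at most $b_j(1+\kappa q_j\mu)$. Replacing the user's set changes the summed table by at most twice this amount. The summed noise is discrete Laplace of scale $a_j/(4\kappa)$, independently in each cell. The privacy loss of the probe is therefore at most $8\kappa b_j(1+\kappa q_j\mu)/a_j$. Modular reduction is post-processing.

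A user takes part in one round, which has $p_j/q_j\le1+p_j$ probes at scale $j$. By \eqref{eq:a} and \eqref{eq:p}, the total loss is at most
\[
8\kappa\sum_{j=0}^J\frac{b_j}{a_j}(1+2\kappa p_j\mu)\le\frac14+O\Big(\frac{\mu R\lambda}{T^2}+\frac{\mu\lambda\log^2\nu}{T}\Big).
\]
By \eqref{eq:T}, this is at most $1$ when $C_1$ is large enough. The argument makes no assumption on the number of nonempty sets.

\subsection{Communication and running time}

The messages lie in a product of rings $\mathbb Z_{Q_j}$. A probe at scale $j$ has $b_jw_j$ counters of $O(j+1)$ bits each, and $w_j=O(q_j\mu\nu2^{-j}+j+1)$. The cost is therefore of order
\[
\mu\nu\sum_{j=0}^J(j+1)^2\,2^{-j}p_j+\sum_{j=0}^J(j+1)^3(1+p_j).
\]
By \eqref{eq:p} and the convergence of $\sum_j(j+1)^22^{-j}$, the first term is
\[
O\big(\mu\nu R\lambda/T^2+\mu\nu\lambda\log^3\nu/T\big).
\]
The second is $O(\log^4\nu+R\lambda\log^4\nu/T^2+\nu\lambda\log^3\nu/T)$. Since $\log^4\nu=O(\nu)$, the stated cost follows.

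For a fixed query, the analysis of a probe involves only the query and the at most $\mu\nu$ keys present in that round. We may therefore draw $W$, $g_t$ and $s_t$ from $(\mu\nu+1)$-wise independent families, with independent seeds. Since $q_j$ and $w_j$ are powers of two, random polynomials over a large enough binary field give exactly the required distributions. Finally, $p_j=O(\nu)$ by \eqref{eq:T} and \eqref{eq:p}. This gives the running time.

\subsection{Accuracy}

Assume that each round has at most $\nu$ nonempty sets, and fix $y$. Let $c_r(y)\le\nu$ be its count in round $r$. For a probe at scale $j$ in that round, define
\[
M_{r,j}=\E\big[\psi_j(\hat v(y))\mid y\in W\big],\qquad S_{r,j}=\E\big[\psi_j(\hat v(y))^2\mid y\in W\big].
\]

\begin{lemma}\label{lem:moments}
For every round $r$, we have $\big|\sum_jM_{r,j}-c_r(y)\big|\le c_r(y)/20$. Also $S_{r,j}\le a_j^2$ for all $j$, and $S_{r,j}\le a_j^{-2}$ if $j\ge1$ and $a_j>4c_r(y)$.
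\end{lemma}

We first deduce the accuracy guarantee. By Lemma~\ref{lem:moments}, $|\E\hat c(y)-c(y)|\le c(y)/20$. The terms of \eqref{eq:est} are independent, and each has absolute value at most $a_j/p_j\le T/(10^4\lambda)$. The second moments of the terms from round $r$ add up to
\[
\sum_j\frac{S_{r,j}}{p_j}\le\frac{a^2+\sum_{j\ge1}a_j^{-2}}{\min_jp_j}+\sum_{j:\,a_j\le4c_r(y)}a_j\cdot\frac{a_j}{p_j}\le\frac{2T^2}{10^4R\lambda}+\frac{8c_r(y)T}{10^4\lambda}.
\]
Thus $\Var\hat c(y)\le8(c(y)+T)^2/(10^4\lambda)$. By (T4),
\[
\Pr\Big(|\hat c(y)-\E\hat c(y)|>\frac{c(y)+T}{20}\Big)\le2\exp\Big(-\frac{10^4\lambda}{400\cdot17}\Big)\le2e^{-\lambda}.
\]
Adding the bias proves Lemma~\ref{lem:oracle}. It remains to prove Lemma~\ref{lem:moments}, for which we describe a single reading.

\begin{lemma}\label{lem:probe}
Consider a probe at scale $j$ in round $r$, and condition on $y\in W$. Let $c=c_r(y)$ and $\tilde c=|\{i\in B_r:y\in A_i'\}|$. Then $\hat v(y)=\res{\tilde c+Z}$ for an integer random variable $Z$, and
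\begin{enumerate}
\item[(i)] $0\le\tilde c\le c$ and $\E(c-\tilde c)\le c/\kappa$;
\item[(ii)] given $W$, the number $\tilde c$ is fixed and $Z$ is symmetric about zero;
\item[(iii)] $\Pr(|Z|>6\eta_j)\le a_j^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A user who holds $y$ discards its set only if more than $\kappa q_j\mu$ of its other keys lie in $W$. By Markov's inequality this has probability at most $1/\kappa$, which proves (i).

Write $v_t\equiv\tilde c+z_t\pmod{Q_j}$. Here $z_t$ is $s_t(y)$ times the sum of the noise and the signed contributions of the other keys in cell $(t,g_t(y))$. Let $Z=\res{z_{t^*}}$. Flipping all the signs $s_t(y)$ preserves their joint law and negates every $z_t$. The index $t^*$ depends only on the numbers $|\res{z_t-z_{t'}}|$, so it does not change. Since $Q_j$ is odd, $Z$ is negated. This proves (ii).

For (iii), define the load
\[
\Lambda=\sum_{y'\in W\setminus\{y\}}\min\{c_r(y')/\eta_j,\,1\}.
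\]
It is a sum of independent variables in $[0,1]$, and $\E\Lambda\le q_j\mu\nu/\eta_j$. By (T1), except with probability $a_j^{-5}$,
\[
\Lambda\le2q_j\mu\nu/\eta_j+5\log a_j\le w_j/20 .
\]
Fix such a window. The rows are then independent. If the other keys in the cell of $y$ have total count above $\eta_j$, they contribute at least $1$ to $\Lambda$. By Markov's inequality, this happens in a given row with probability at most $\Lambda/w_j\le1/20$. The noise exceeds the integer $\eta_j$ in absolute value with probability at most $e^{-4}<1/20$.

Call row $t$ \emph{good} if $|z_t|\le2\eta_j$. Each row is good with probability at least $9/10$. By (T3), more than half the rows are good except with probability $e^{-0.32b_j}\le a_j^{-5}$. In that case every good row passes the test in Line~5 of Algorithm~\ref{alg:probe}. Every row that passes is within $4\eta_j$ of a good row modulo $Q_j$, so $|Z|\le6\eta_j$. The total failure probability is at most $2a_j^{-5}\le a_j^{-4}$.
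\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Write $c=c_r(y)$ and use the notation of Lemma~\ref{lem:probe}. The bound $S_{r,j}\le a_j^2$ follows from $|\psi_j|\le a_j$. If $a_j>4c$ and $|Z|\le6\eta_j$, then
\begin{equation}\label{eq:linear}
|\tilde c+Z|\le a_j/4+6a_j/\kappa\le a_j/2 .
\end{equation}
For $j\ge1$, the function $\psi_j$ vanishes on this range. So $S_{r,j}\le a_j^2\cdot a_j^{-4}$, as claimed.

We turn to the mean. If $c=0$, the reading is symmetric and $\psi_j$ is odd, so every $M_{r,j}$ is exactly zero. Now let $c\ge1$. Since $\sum_j\psi_j(c)=c$, it suffices to bound $\sum_j|M_{r,j}-\psi_j(c)|$.

A scale with $\kappa a_j<c$ contributes at most $2a_j$. These scales contribute at most $4c/\kappa$ in total.

For each remaining scale, let $Z'=Z\,\ind{|Z|\le6\eta_j}$, which is symmetric given $W$. We split the error into three parts.

\emph{Large noise.} If $|Z|\le6\eta_j$, then $|\tilde c+Z|\le2\kappa a_j$, so $\hat v(y)=\tilde c+Z'$. Hence $|M_{r,j}-\E\psi_j(\tilde c+Z')|\le2a_j^{-3}$. The sum over scales is at most $4a^{-3}\le c/\kappa$.

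\emph{Small noise.} Since $\psi_j$ is $1$-Lipschitz, $|\E\psi_j(\tilde c+Z')-\E\psi_j(\tilde c)|\le6a_j/\kappa$. If $a_j>4c$, the difference is zero, because $Z'$ is symmetric and $\psi_j$ is linear on the range \eqref{eq:linear}. The sum over scales is at most $48c/\kappa$.

\emph{Discarded sets.} By monotonicity, and by concavity of $v\mapsto\min\{v,a_j\}$,
\[
0\le\psi_j(c)-\psi_j(\tilde c)\le\min\{c,a_j\}-\min\{\tilde c,a_j\}\le\min\{c,a_j\}\,\frac{c-\tilde c}{c}.
\]
So $\E[\psi_j(c)-\psi_j(\tilde c)]\le\min\{c,a_j\}/\kappa$. The left side is zero if $j\ge1$ and $a_j>4c$. The sum over scales is at most $9c/\kappa$.

Altogether the error is at most $62c/\kappa\le c/20$.
\end{proof}

\section{Proof of the lower bound}\label{app:lower}

We use the notation of Section~\ref{sec:lower}. Take $c_0\le1/20000$, and take $d_0$ large enough that $\log D\ge20$. Note that $g\ge1/(2\eps)$, $G\ge\eps n/2$ and $u\ge m/(2\Delta)$.

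\subsection{Proof of Theorem~\ref{thm:lower}}

We derive the theorem from Lemmas~\ref{lem:need} and~\ref{lem:supply}, and prove the lemmas afterwards.

\paragraph{The non-private term.} Let $t=\lceil\tau/\Delta\rceil\le N$ and $k=u\lfloor N/t\rfloor$. Then $mN/(8\tau)\le k\le\sqrt d$. Given any $k$ items, divide them into batches of $u$. Assign each batch to its own $t$ users, each of whom holds $\Delta$ copies of every item in the batch. The only correct output is the chosen set.

Choose this set uniformly at random. By (B1), the success probability is at most $2^{R\ell}/\binom dk\le2^{R\ell}d^{-k/2}$. Hence
\begin{equation}\label{eq:count}
\ell=\Omega(mn\log d/\tau).
\end{equation}
If $K<12$, then $\Delta R/(\eps\tau)<1920$. Together with \eqref{eq:count}, this gives both displayed claims of the theorem.

\paragraph{The private term.} Suppose that $K\ge12$. Sum Lemma~\ref{lem:need} over the $SK$ planted items and compare with Lemma~\ref{lem:supply}. Since $(\log D)/8-1/20\ge(\log D)/10$, we obtain
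\[
\min\{\ell,G\}\ge\frac{uGK^2\log D}{120R}.
\]
We have $K\ge\Delta R/(320\eps\tau)$ and $uG\ge\eps mn/(4\Delta)$. The inequality for $\ell$ therefore gives
\[
\ell=\Omega\Big(\frac{mn\Delta R\log d}{\eps\tau^2}\Big).
\]
The inequality for $G$ gives $uK^2\log D\le120R$, that is, $\tau=\Omega(\sqrt{m\Delta R\log d}/\eps)$. With \eqref{eq:count}, this proves both displayed claims.

\paragraph{Pure privacy.} Let $\delta=0$. We add the standard packing argument. For a set $A$ of $u$ items, let $t$ users hold $\Delta$ copies of each item of $A$, and leave all other users empty. The output equals $A$ with probability at least $4/5$. By group privacy, on the empty dataset it equals $A$ with probability at least $\frac45e^{-\eps t}$. There are at least $d^{u/2}$ choices of $A$, so $\frac45e^{-\eps t}d^{u/2}\le1$. Hence $\tau=\Omega(m\log d/\eps)$.

We have already shown that $\tau=\Omega(\sqrt{m\Delta R\log d}/\eps)$ or $\tau=\Omega(\Delta R/\eps)$. In the second case, taking the geometric mean with the packing bound gives the first bound again. This proves the last claim. \qed

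\subsection{Privacy bounds the posteriors}

From now on $K\ge12$. Write $\Xi=(\Pi,\theta)$ and $\delta_0=3g\delta$. By the definition of $K$, and since $\tau\ge g\Delta$,
\begin{equation}\label{eq:par}
80\le\frac{80\tau}{g\Delta}\le R\alpha\le\frac{160\tau}{g\Delta},\qquad\qquad R\alpha\delta_0\le\frac{480\,\delta\tau}{\Delta}\le\frac1{40}.
\end{equation}

Fix a round and a group, and let $\bar X\in[K]^u$ be the vector of its indices. With $\theta$ and all other indices fixed, changing $\bar X$ affects only $g$ users. Since $g\eps\le1$, group privacy and averaging give
\[
\Pr(\Xi\in E\mid\bar X=z)\le e\Pr(\Xi\in E)+\delta_0
\]
for every $z$ and every event $E$. The conditional law on the left has density $F(z)=K^u\Pr(\bar X=z\mid\Xi)$ with respect to the law of $\Xi$. Taking $E=\{F(z)>e\}$ yields
\begin{equation}\label{eq:F}
\E(F(z)-e)_+\le\delta_0 .
\end{equation}
For a slot $s$ of this group, $K\pi_{r,s,b}$ is the average of $F(z)$ over all $z$ with $z_s=b$. By convexity, $\E(K\pi_{r,s,b}-e)_+\le\delta_0$. Since $f\le2(f-e)$ for $f>6$, we conclude that
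\begin{equation}\label{eq:tail}
\E\big[\pi_{r,s,b}\,\ind{\pi_{r,s,b}>6\alpha}\big]\le2\alpha\delta_0 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:need}}

Fix $s$ and $b$, and write $\pi_r=\pi_{r,s,b}$. If the output contains exactly one element of $\{(s,b)\}\times[D]$, let $\hat\theta$ be its last coordinate. Otherwise let $\hat\theta=1$. Let $\mathcal E$ be the event $\hat\theta=\theta_{s,b}$.

The count of the planted item is $g\Delta$ times a $\mathrm{Binom}(R,\alpha)$ variable. By Chebyshev's inequality and \eqref{eq:par}, it is at least $g\Delta R\alpha/2\ge\tau$ except with probability $4/(R\alpha)\le1/20$. All other elements of $\{(s,b)\}\times[D]$ have count zero. Hence
\begin{equation}\label{eq:succ}
\Pr(\mathcal E)\ge\frac45-\frac1{20}=\frac34 .
\end{equation}

\paragraph{Two changes of measure.} Given $(U,\theta)$, the vectors $X_r=(X_{r,s'})_{s'\in[S]}$ are independent across rounds. By (B2) the likelihood of $Y$ factors over rounds, so they remain independent given $\Xi$. For $t\in\{\frac12,1\}$ define
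\[
v_r=\frac{\pi_r-\alpha}{1-\alpha},\qquad Z_t=\prod_{r=1}^R(1-tv_r).
\]
Note that $v_r\le\pi_r\le1$, so $Z_t\ge0$. Conditional independence gives
\[
Z_t=\E\bigg[\prod_{r=1}^R\Big(1-t\,\frac{\ind{X_{r,s}=b}-\alpha}{1-\alpha}\Big)\ \bigg|\ \Xi\bigg].
\]
Without conditioning, the factors are independent and have mean $1$. Hence $\E Z_t=1$.

For $t=1$, the product equals $\ind{\mathcal N}/\Pr(\mathcal N)$, where $\mathcal N$ is the event that $X_{r,s}\ne b$ for all $r$. Given $\mathcal N$, the name $\theta_{s,b}$ is uniform and independent of the transcript. As $\mathcal E$ is determined by $\Xi$,
\begin{equation}\label{eq:guess}
\E\big[Z_1\ind{\mathcal E}\big]=\Pr(\mathcal E\mid\mathcal N)=1/D .
\end{equation}
So $Z_1$ must be small on most of $\mathcal E$. We show that this forces the $v_r$ to have large total variance.

\paragraph{Controlling $Z_1$.} Let $\Gamma=\sum_rv_r$ and $V=\sum_rv_r^2$. We use the inequality $\log(1-x)\ge-x-x^2$, valid for all $x\le1/2$. It gives $\log Z_{1/2}\ge-\Gamma/2-V/4$. Since $2\log z\le z$ for $z>0$,
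\[
-\Gamma\le Z_{1/2}+V/2 .
\]
The right side is nonnegative, and $\E\Gamma=0$ because $\E\pi_r=\alpha$. Therefore
\begin{equation}\label{eq:gamma}
\E\,\Gamma_+=\E(-\Gamma)_+\le1+\E V/2 .
\end{equation}

If every $\pi_r$ is at most $1/2$, the same inequality gives $\log Z_1\ge-\Gamma-V$. Thus $\mathcal E$ is contained in the union of the three events
\[
\{\max_r\pi_r>1/2\},\qquad\{\Gamma_++V>(\log D)/2\},\qquad\mathcal E\cap\{Z_1\ge D^{-1/2}\}.
\]
Since $6\alpha\le1/2$, the first has probability at most $4R\alpha\delta_0\le1/10$, by \eqref{eq:tail} and \eqref{eq:par}. The second has probability at most $(2+3\E V)/\log D$, by \eqref{eq:gamma} and Markov's inequality. The third has probability at most $D^{-1/2}$, by \eqref{eq:guess}.

Comparing with \eqref{eq:succ} and using $\log D\ge20$, we get $\E V\ge(\log D)/6$. Finally,
\[
\sum_r\E(\pi_r-\alpha)^2=(1-\alpha)^2\,\E V\ge\Big(\frac{11}{12}\Big)^2\frac{\log D}{6}\ge\frac{\log D}{8}.
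\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:supply}}

By \eqref{eq:par}, $2\delta_0RS=2R\alpha\delta_0\cdot SK\le SK/20$. It therefore suffices to bound the sum in the lemma by $12\alpha R\ell+2\delta_0RS$ and by $12\alpha RG+2\delta_0RS$.

\paragraph{The bound in terms of $\ell$.} Let $\varphi(f)=f\log f-f+1\ge0$. We have $\varphi(1)=\varphi'(1)=0$ and $\varphi''(f)=1/f$, so $(f-1)^2\le12\varphi(f)$ on $[0,6]$. If $6\alpha<\pi\le1$, then $(\pi-\alpha)^2\le\pi$. Hence every $\pi\in[0,1]$ satisfies
\[
(\pi-\alpha)^2\le12\alpha^2\varphi(\pi/\alpha)+\pi\,\ind{\pi>6\alpha}.
\]
The mutual information, in nats, is $I(X_{r,s};\Xi)=\alpha\sum_b\E\varphi(\pi_{r,s,b}/\alpha)$. Using \eqref{eq:tail}, we obtain
\[
\sum_b\E(\pi_{r,s,b}-\alpha)^2\le12\alpha\,I(X_{r,s};\Xi)+2\delta_0 .
\]
The indices are independent of each other and of $(U,\theta)$. Let $X$ denote all of them. By (B1),
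\[
\sum_{r,s}I(X_{r,s};\Xi)\le I(X;\Xi)=I(X;Y\mid U,\theta)\le R\ell .
\]
Summing over $r$ and $s$ gives the first bound.

\paragraph{The bound in terms of $G$.} Fix a round, a group and a value of $\Xi$. Split the function $F$ from \eqref{eq:F} as $F'+F''$, where $F'=\min\{F,e\}$. Averages and variances below are over a uniform $z\in[K]^u$. Let $\gamma\in[0,1]$ be the average of $F''$, so that $F'$ has average $1-\gamma$. Let $f'_{s,b}$ and $f''_{s,b}$ be the averages of $F'$ and $F''$ given $z_s=b$. Then
\[
\pi_{r,s,b}-\alpha=\alpha\big(f'_{s,b}-(1-\gamma)\big)+\alpha\big(f''_{s,b}-\gamma\big).
\]

The functions $z\mapsto f'_{s,z_s}-(1-\gamma)$, one for each slot of the group, are projections of $F'-(1-\gamma)$ onto mutually orthogonal subspaces. Since $0\le F'\le e$ and $F'$ has average at most $1$,
\[
\sum_s\alpha\sum_b\big(f'_{s,b}-(1-\gamma)\big)^2\le\Var F'\le e .
\]
For each slot $s$, the nonnegativity of $F''$ gives
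\[
\alpha^2\sum_b(f''_{s,b}-\gamma)^2\le\sum_b(\alpha f''_{s,b})^2\le\Big(\sum_b\alpha f''_{s,b}\Big)^2=\gamma^2\le\gamma .
\]
So the sum of $(\pi_{r,s,b}-\alpha)^2$ over $b$ and the slots of the group is at most $2e\alpha+2u\gamma$. By \eqref{eq:F}, $\E\gamma\le\delta_0$. Taking expectations and summing over the $RG$ groups gives at most $2e\alpha RG+2\delta_0RS$, which implies the second bound. \qed

\begin{remark}
The communication bound extends to $\eps>1$. Take $g=1$. In \eqref{eq:F}, \eqref{eq:tail} and the bound in terms of $\ell$, replace the constants $e$, $6$ and $12$ by $e^\eps$, $2e^\eps$ and $4e^\eps$. The proof of Lemma~\ref{lem:need} then applies whenever $K\ge\max\{12,4e^\eps\}$. This gives $\ell=\Omega(e^{-\eps}mn\Delta R\log d/\tau^2)$ for $\Delta\le\tau\le c_0e^{-\eps}\Delta R$.
\end{remark}

\section{Tail bounds}\label{app:tails}

Let $\Sigma$ be a sum of $k$ independent random variables. In (T1)--(T3) the summands take values in $[0,1]$.
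\begin{enumerate}
\item[(T1)] $\Pr(\Sigma\ge x)\le\exp(2\E\Sigma-x)$. This is Markov's inequality applied to $e^\Sigma$, since $\E e^\Sigma\le e^{(e-1)\E\Sigma}$.
\item[(T2)] (Chernoff.) If $\E\Sigma\ge x$, then $\Pr(\Sigma<0.9x)\le e^{-x/200}$. If $\E\Sigma\le x$, then $\Pr(\Sigma>2x)\le e^{-x/3}$.
\item[(T3)] (Hoeffding.) $\Pr(\Sigma\ge\E\Sigma+kx)\le e^{-2kx^2}$ for $x\ge0$.
\item[(T4)] (Bernstein.) If every summand has absolute value at most $B$, then for $x>0$,
\[
\Pr(|\Sigma-\E\Sigma|>x)\le2\exp\Big(-\frac{x^2}{2\Var\Sigma+4Bx/3}\Big).
\]
\end{enumerate}

\end{document}
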